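\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[round, semicolon, authoryear]{natbib}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage{xspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\exit}{ex}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\card}{card}
\newcommand{\mdm}{\texttt{mdm}\xspace}
\newcommand{\conn}{\rightsquigarrow}

\setlist[enumerate,1]{label=$\mathrm{(\arabic{enumi})}$}
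\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Extended Morse Theorem]{A Short Proof of the Extended Morse Theorem in Multiparameter Discrete Morse Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Brouillette, Allili and Kaczynski on the sublevel sets of a multidimensional discrete Morse function. It rests on two lemmas. First, deleting the sources and sinks of the flow between two sublevel sets collapses the larger one and expands the smaller one. Second, the least value of the function on the cofaces of a simplex is determined by the gradient field. This value does not increase along the flow, which forces what survives the deletions to be the Morse set. Finally, we derive from the same lemmas the Morse decomposition and the Morse inequalities associated with critical components.
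\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The discrete Morse theory of \citet{Forman1998} describes a cell complex through the sublevel sets of a real-valued function on its cells. Applications to multiparameter persistence \citep{Carlsson2009} call for vector-valued functions instead. With this motivation, \citet{Allili2019} defined multidimensional discrete Morse (\mdm) functions, and \citet{BAK} developed their theory by means of combinatorial dynamics \citep{Kaczynski2016, Mrozek2017}. It has since been used to approximate multifiltering functions \citep{Brouillette2024} and to study perfect \mdm functions \citep{Pamuk2026}.

With several parameters, critical simplices cannot always be added one at a time. The extended Morse theorem \citep[Theorem~6.7]{BAK} handles them all at once: up to homotopy, a sublevel set $K(b)$ is obtained from a smaller one $K(a)$ by attaching the Morse set of the critical simplices that lie between the two. The same paper determines when the critical components of the function give a Morse decomposition (Theorem~7.7), and proves Morse inequalities in that case (Theorem~7.8).

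The original proof of the extended Morse theorem is the only one we know of. It splits $K(b)\setminus K(a)$ into three sets defined by reachability, and then verifies that these sets produce subcomplexes and collapses. In the numbering of that paper, this requires lemmas on modifying solutions (3.2, 3.3), the acyclicity of the flow (3.15, 4.9), and lemmas on subcomplexes and collapses (6.2, 6.5, 6.6). Moreover, a \mdm function $f$ may increase along its own gradient flow, and a long case analysis is devoted to controlling this (5.6--5.9).

In the proof given here, no set is prescribed in advance. We delete sources and sinks of the flow from $K(b)\setminus K(a)$, in any order, until none is left. Each deletion is an elementary collapse or an elementary expansion, and checking this involves only single steps of the flow. To identify what remains, we replace $f(\sigma)$ by $f(\sigma^+)$, where $\sigma^+$ is the head of the gradient pair containing $\sigma$, or $\sigma$ itself if it is critical. This quantity never increases along the flow, so the case analysis disappears. We use only textbook algebraic topology, and no theorem of discrete Morse theory or Conley theory.

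Several ideas come from earlier work. The scheme of two collapses with a Morse set between them is that of \citet{BAK}. Removing a source is the usual way of turning an acyclic matching into collapses \citep{Chari2000}, and it appears in their Lemma~6.6. Removing a sink is a coreduction in the sense of \citet{MrozekBatko2009}; see also the Morse sequences of \citet{Bertrand2024}. Trimming a directed graph to its invariant part is standard in computational dynamics \citep{Kaczynski2004}. Lemma~\ref{lem:coface} below is a strict form of Lemma~3.2 of \citet{Forman1998}, and passing to $f(\sigma^+)$ is the vector analogue of flattening a discrete Morse function \citep{FormanWitten, Scoville2019}. Our contribution is to combine these devices so that one procedure yields both collapses and the Morse set.

Section~\ref{sec:preliminaries} fixes terminology. The two lemmas are proved in Sections~\ref{sec:dynamics} and~\ref{sec:mdm}, and the extended Morse theorem is Theorem~\ref{thm:main}. Section~\ref{sec:components}, which is not needed for that theorem, treats the two results on critical components.

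\section{Preliminaries}\label{sec:preliminaries}

\subsection{Simplicial complexes}

Throughout, $K$ is a finite simplicial complex, and simplices are non-empty. If $\sigma\subseteq\tau$, then $\sigma$ is a \emph{face} of $\tau$ and $\tau$ is a \emph{coface} of $\sigma$; equality is allowed. The words \emph{facet} and \emph{cofacet} are used when the two differ by one vertex. The \emph{closure} $\Cl S$ of $S\subseteq K$ consists of the faces of its simplices, and its \emph{exit set} is $\Ex S=\Cl S\setminus S$. In topological statements, a complex stands for its geometric realization.

If $\beta$ is the only simplex of a complex $Y$ that properly contains $\alpha$, then removing $\alpha$ and $\beta$ from $Y$ is an \emph{elementary collapse}. We write $Y\searrow X$ if a possibly empty sequence of elementary collapses leads from $Y$ to $X$. Such a sequence gives a strong deformation retraction of $Y$ onto $X$.

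We also use the homotopy invariance of attaching \citep[Proposition~0.18]{Hatcher2002}: if $(Z,E)$ is a CW pair and $\varphi_0,\varphi_1:E\to X$ are homotopic, then
\begin{equation}\label{eq:attach}
X\cup_{\varphi_0}Z\simeq X\cup_{\varphi_1}Z.
\end{equation}

\subsection{Combinatorial vector fields}

A \emph{combinatorial vector field} $\cV$ on $K$ is a partition of $K$ into singletons and pairs $\{\alpha,\beta\}$ in which $\alpha$ is a facet of $\beta$. We call $\alpha$ the \emph{tail} and $\beta$ the \emph{head} of the pair. Unpaired simplices are \emph{critical}. We denote by $\sigma^+$ the head paired with $\sigma$ if $\sigma$ is a tail, and set $\sigma^+=\sigma$ otherwise. In particular, $\sigma^+$ is never a tail. A subset of $K$ is \emph{compatible} if it is a union of members of $\cV$.

\section{Combinatorial dynamics}\label{sec:dynamics}

In this section, $\cV$ is any combinatorial vector field on $K$.

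\subsection{Flows}

The following definition is due to \citet{Kaczynski2016}.

\begin{defn}[Flow]
The \emph{flow} of $\cV$ is the multivalued map
\[
\Pi(\tau)=\begin{cases}
\Cl\{\tau\} & \text{if $\tau$ is critical},\\
\Cl\{\tau\}\setminus\{\alpha,\tau\} & \text{if $\tau$ is the head of the pair $\{\alpha,\tau\}$},\\
\{\tau^+\} & \text{if $\tau$ is a tail}.
\end{cases}
\]
\end{defn}

When $\sigma\in\Pi(\tau)$, we call $(\tau,\sigma)$ a \emph{step}, $\sigma$ a \emph{successor} of $\tau$, and $\tau$ a \emph{predecessor} of $\sigma$. The steps are thus exactly
\begin{itemize}
\item the \emph{loops}: $\tau$ is critical and $\sigma=\tau$;
\item the \emph{ascents}: $\tau$ is a tail and $\sigma=\tau^+$;
\item the \emph{descents}: $\tau$ is not a tail, $\sigma\subseteq\tau$ and $\tau\notin\{\sigma,\sigma^+\}$.
\end{itemize}
Since $\Pi(\tau)\subseteq\Cl\{\tau^+\}$, we have
\begin{equation}\label{eq:forward}
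\Pi(L)\subseteq L\quad\text{for every compatible subcomplex }L.
\end{equation}

A \emph{solution} is a sequence of simplices, indexed by an interval of $\Z$, in which consecutive terms form a step. It is \emph{full} if the interval is $\Z$. We write $\tau\conn\sigma$ if a solution with at least one step leads from $\tau$ to $\sigma$. A set on either side of $\conn$ stands for some element of that set.

\begin{defn}[Invariant sets and Morse sets]
A set $S\subseteq K$ is \emph{invariant} if each of its simplices lies on a full solution contained in $S$. The \emph{Morse set} of a set $I$ of critical simplices is
\[
M(I)=\{\sigma\in K\mid I\conn\sigma\conn I\}.
\]
\end{defn}

Because of the loops, $I\subseteq M(I)$.

\subsection{Deleting sources and sinks}

\begin{lem}\label{lem:prune}
Let $L\subseteq L'$ be compatible subcomplexes. There exist compatible subcomplexes $L\subseteq X\subseteq Y\subseteq L'$ such that $L'\searrow Y$, $X\searrow L$, and $Y\setminus X$ is an invariant set with the same critical simplices as $L'\setminus L$.
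\end{lem}

\begin{proof}
Start with $X=L$ and $Y=L'$, and write $S=Y\setminus X$. Call a simplex of $S$ a \emph{source} if it has no predecessor in $S$, and a \emph{sink} if it has no successor in $S$. As $S$ is compatible, the loops and ascents show that a source is a tail and a sink is a head.

Suppose that $\alpha$ is a source, and let $\tau\in Y$ contain $\alpha$. Then $\tau^+$ belongs to $Y$, but not to $X$ since it contains $\alpha$. So $\tau^+\in S$, and $(\tau^+,\alpha)$ cannot be a descent. Hence $\alpha\subseteq\tau\subseteq\tau^+\subseteq\alpha^+$. This shows that removing $\{\alpha,\alpha^+\}$ from $Y$ is an elementary collapse, and we perform it.

Suppose that $\beta$ is a sink, paired with $\alpha$. The faces of $\beta$ other than $\alpha$ and $\beta$ are its successors, so they lie in $Y\setminus S=X$. Hence $X\cup\{\alpha,\beta\}$ is a subcomplex of $Y$. It collapses onto $X$, because no simplex of $X$ contains $\alpha$. We add $\{\alpha,\beta\}$ to $X$.

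Either operation removes one pair from $S$ and keeps $X$ and $Y$ compatible. Repeat them for as long as possible. At the end, every simplex of $S$ has a predecessor and a successor in $S$, so $S$ is invariant.
\end{proof}

\section{Multidimensional discrete Morse functions}\label{sec:mdm}

\subsection{Main definitions}

Let $\preceq$ be the coordinatewise order on $\R^k$, and let $a\prec b$ mean that $a\preceq b$ and $a\neq b$. Given $f:K\to\R^k$, let $H_f(\sigma)$ be the set of cofacets $\beta$ of $\sigma$ with $f(\beta)\preceq f(\sigma)$, and let $T_f(\sigma)$ be the set of facets $\alpha$ of $\sigma$ with $f(\sigma)\preceq f(\alpha)$.

\begin{defn}[\mdm function]
The function $f$ is \mdm if
\begin{enumerate}
\item $\card H_f(\sigma)\leq1$ and $\card T_f(\sigma)\leq1$ for all $\sigma\in K$;
\item $f(\alpha)$ and $f(\beta)$ are comparable whenever $\alpha$ is a facet of $\beta$.
\end{enumerate}
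Its \emph{sublevel set} at $a\in\R^k$ is $K(a)=\Cl\{\tau\in K\mid f(\tau)\preceq a\}$.
\end{defn}

From now on, $f$ is a \mdm function. Let $\sigma^+$ be the element of $H_f(\sigma)$ if there is one, and $\sigma$ otherwise, so that $f(\sigma^+)\preceq f(\sigma)$. We will see below that this agrees with the earlier notation.

\subsection{The least value on the cofaces of a simplex}

\begin{lem}\label{lem:coface}
If $\sigma\subseteq\tau$ and $\tau\notin\{\sigma,\sigma^+\}$, then $f(\sigma^+)\prec f(\tau)$.
\end{lem}

\begin{proof}
Every such $\tau$ has a facet $\tau'\supseteq\sigma$ with $f(\tau')\prec f(\tau)$. Indeed, if $\sigma$ is a facet of $\tau$, we take $\tau'=\sigma$, since $\tau\notin H_f(\sigma)$. Otherwise, at least two facets of $\tau$ contain $\sigma$, and we take one outside $T_f(\tau)$. Repeating this, we reach $\sigma$ or $\sigma^+$ through strictly decreasing values of $f$. As $f(\sigma^+)\preceq f(\sigma)$, the result follows.
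\end{proof}

In particular, $H_f(\sigma^+)$ is empty, that is, $(\sigma^+)^+=\sigma^+$. Together with $\card T_f\leq1$, this shows that the pairs $\{\sigma,\sigma^+\}$ with $\sigma\neq\sigma^+$ are disjoint. They define a combinatorial vector field, the \emph{gradient} of $f$, whose critical simplices are those with $H_f(\sigma)=T_f(\sigma)=\emptyset$. All dynamical terms now refer to this field.

\begin{cor}\label{cor:gradient}
The gradient of $f$ has the following properties.
\begin{enumerate}
\item\label{it:sublevel} $K(a)=\{\sigma\in K\mid f(\sigma^+)\preceq a\}$. In particular, $K(a)$ is compatible.
\item\label{it:lyapunov} The function $\sigma\mapsto f(\sigma^+)$ is preserved by loops and ascents, and strictly decreased by descents.
\item\label{it:ends} Every full solution is eventually constant at a critical simplex in both directions.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{lem:coface}, $f(\sigma^+)$ is the least value of $f$ on the cofaces of $\sigma$, which gives \ref{it:sublevel}. Loops and ascents do not change $\sigma^+$, while for a descent $(\tau,\sigma)$ the lemma reads $f(\sigma^+)\prec f(\tau)=f(\tau^+)$. This is \ref{it:lyapunov}. A full solution therefore has finitely many descents. Each ascent is followed by a descent, so all but finitely many steps are loops, which gives \ref{it:ends}.
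\end{proof}

\section{Morse theorems}\label{sec:morse}

\subsection{Extended Morse theorem}

We first identify the set that survives the deletions.

\begin{prop}\label{prop:remainder}
Let $L\subseteq X\subseteq Y\subseteq L'$ be as in Lemma~\ref{lem:prune}, and let $I$ be the set of critical simplices in $L'\setminus L$. Then $Y\setminus X=M(I)$, and $\Ex M(I)$ is a subcomplex of $X$.
\end{prop}

\begin{proof}
Each simplex of $Y\setminus X$ lies on a full solution in $Y\setminus X$, and both ends of this solution are in $I$ by Corollary~\ref{cor:gradient}\ref{it:ends}. Conversely, since $I\subseteq Y\setminus X$, it follows from \eqref{eq:forward} that a solution from $I$ to $I$ can neither leave $Y$ nor enter $X$. Thus $Y\setminus X=M(I)$, and so $\Ex M(I)=X\cap\Cl M(I)$.
\end{proof}

For $a\preceq b$ in $\R^k$, let $Q_a^b=\{c\in\R^k\mid c\preceq b\text{ and }c\not\preceq a\}$.

\begin{thm}[{\citealp[Theorem~6.7]{BAK}}]\label{thm:main}
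Let $f:K\to\R^k$ be \mdm, let $a\preceq b$, and let $I$ be the set of critical simplices $\sigma$ with $f(\sigma)\in Q_a^b$. Then
\[
K(b)\simeq K(a)\bigcup_{\exit M(I)}M(I).
\]
Here the right-hand side denotes $K(a)\cup_\varphi\Cl M(I)$, for a continuous map $\varphi:\Ex M(I)\to K(a)$ which is the identity on $K(a)\cap\Ex M(I)$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:gradient}\ref{it:sublevel}, $K(a)\subseteq K(b)$ are compatible subcomplexes, and $I$ is the set of critical simplices in their difference. Write $M=M(I)$. Lemma~\ref{lem:prune} and Proposition~\ref{prop:remainder} give subcomplexes $X\subseteq Y$ with
\[
K(b)\searrow Y,\qquad Y\setminus X=M,\qquad X\searrow K(a).
\]
Let $\varphi$ be the restriction to $\Ex M$ of the retraction $X\to K(a)$ given by the last collapse. As a map into $X$, it is homotopic to the inclusion $\iota:\Ex M\to X$. By \eqref{eq:attach},
\[
K(b)\simeq Y=X\cup_\iota\Cl M\simeq X\cup_\varphi\Cl M\simeq K(a)\cup_\varphi\Cl M.
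\]
The last equivalence is the strong deformation retraction of $X$ onto $K(a)$, extended by the identity on the attached simplices.
\end{proof}

The two statements of Forman type \citep[Propositions~6.3 and~6.4]{BAK} are included. If $I=\emptyset$, then $X=Y$, so $K(b)\searrow K(a)$. If $I=\{\gamma\}$, then by Corollary~\ref{cor:gradient}\ref{it:lyapunov} a solution from $\gamma$ to itself has no descent and hence is constant. So $M(I)=\{\gamma\}$, and one cell of dimension $\dim\gamma$ is attached.

\subsection{An example}

\begin{ex}
Let $K$ be the graph with edges $uv$, $uw$, $vw$ and $wx$, and set
\begin{gather*}
f(u)=(0,0),\qquad f(v)=f(uv)=(1,0),\qquad f(w)=f(uw)=(0,1),\\
f(vw)=(1,1),\qquad f(x)=f(wx)=(0,2).
\end{gather*}
For $a=(0,0)$ and $b=(1,2)$, we have $K(a)=\{u\}$, $K(b)=K$ and $I=\{vw\}$. The vertex $x$ is a source, so $\{x,wx\}$ is removed from $Y$. The edges $uv$ and $uw$ are sinks, so $\{v,uv\}$ and $\{w,uw\}$ are added to $X$. What remains is $M(I)=\{vw\}$, and $\varphi$ sends both ends of this edge to $u$, producing a circle. The plain union of $u$ and the open edge $vw$ is disconnected, so the union in Theorem~\ref{thm:main} has to be read with an attaching map.
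\end{ex}

\section{Critical components}\label{sec:components}

\subsection{Conley index and Morse decompositions}

An invariant set $S$ is \emph{isolated} if $\Ex S$ is a subcomplex and no two-step solution goes from $S$ to $\Ex S$ and back to $S$. Its \emph{Conley index} is then $\Con(S)=H_*(\Cl S,\Ex S)$, and $\beta_p(S)$ is the rank of this homology in degree $p$. For a subcomplex $L$, $\beta_p(L)$ is its usual Betti number.

The limit sets $\alpha(\varrho)$ and $\omega(\varrho)$ of a full solution $\varrho$ consist of the simplices that it visits at infinitely many negative and positive times, respectively. By Corollary~\ref{cor:gradient}\ref{it:ends}, each consists of one critical simplex.

\begin{defn}[Morse decomposition]
A family $(M_s)$ of subsets of $K$, indexed by a poset, is a \emph{Morse decomposition} if
\begin{enumerate}
\item\label{it:md1} the $M_s$ are pairwise disjoint isolated invariant sets;
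\item\label{it:md2} each full solution $\varrho$ has $\alpha(\varrho)\subseteq M_{s'}$ and $\omega(\varrho)\subseteq M_s$ for some $s\leq s'$;
\item\label{it:md3} a full solution with both limit sets in one $M_s$ is contained in $M_s$.
\end{enumerate}
\end{defn}

\subsection{Acyclic partitions of the critical simplices}

Let $\cP$ be a partition of the set $\cC$ of critical simplices. We call it \emph{acyclic} if every closed chain $J_0\conn J_1\conn\cdots\conn J_s=J_0$ of members of $\cP$ is constant. Equivalently, by topological sorting, its members can be numbered $I_1,\dots,I_r$ so that
\begin{equation}\label{eq:order}
I_j\conn I_i\quad\Longrightarrow\quad i\leq j.
\end{equation}

The \emph{critical components} of $f$ are the classes of the smallest equivalence relation on $\cC$ that relates $\gamma'$ and $\gamma$ whenever $\gamma'\conn\gamma$ and $f(\gamma')$ and $f(\gamma)$ agree in some coordinate. The function $f$ is \emph{acyclic} if this partition is. For this partition, Theorems~\ref{thm:decomposition} and~\ref{thm:inequalities} below are Theorems~7.7 and~7.8 of \citet{BAK}.

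\begin{lem}\label{lem:filtration}
Let $\cP=\{I_1,\dots,I_r\}$ satisfy \eqref{eq:order}. There are subcomplexes $\emptyset=L_0\subseteq\cdots\subseteq L_r=K$ such that each $M(I_j)$ is an isolated invariant set contained in $L_j\setminus L_{j-1}$, with $\Con(M(I_j))\cong H_*(L_j,L_{j-1})$.
\end{lem}

\begin{proof}
Let $L_j$ be the set of simplices from which no solution leads to $I_{j+1}\cup\cdots\cup I_r$. It is compatible, because the only successor of a tail is its head and neither of the two is critical. If $\sigma\subseteq\tau\in L_j$, then $\tau^+\in L_j$, and either $\tau^+\in\{\sigma,\sigma^+\}$ or $(\tau^+,\sigma)$ is a descent. In both cases $\sigma\in L_j$, so $L_j$ is a subcomplex. By \eqref{eq:order}, its set of critical simplices is $I_1\cup\cdots\cup I_j$. Clearly $L_r=K$. Proposition~\ref{prop:remainder}, applied to $\emptyset\subseteq L_0$, gives $L_0\searrow\emptyset$, so $L_0=\emptyset$.

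Now apply Lemma~\ref{lem:prune} and Proposition~\ref{prop:remainder} to $L_{j-1}\subseteq L_j$. The set $M=M(I_j)=Y\setminus X$ is invariant and lies in $L_j\setminus L_{j-1}$. It is isolated, because $\Ex M$ is a subcomplex of $X$ and no solution leaves $X$. Finally,
\[
H_*(L_j,L_{j-1})\cong H_*(Y,X)\cong H_*(\Cl M,\Ex M).
\]
The first isomorphism comes from the two collapses, and the last two pairs have the same relative simplicial chain complex.
\end{proof}

\begin{thm}\label{thm:decomposition}
The family $(M(I))_{I\in\cP}$ is a Morse decomposition for some partial order on $\cP$ if and only if $\cP$ is acyclic.
\end{thm}

\begin{proof}
Suppose that it is a Morse decomposition, and that $I\conn J$ with $I,J\in\cP$. Extend a solution from $I$ to $J$ by loops at both ends. Its limit sets lie in $M(I)$ and $M(J)$, so $J\leq I$ by \ref{it:md1} and \ref{it:md2}. Every closed chain is therefore constant.

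Conversely, order an acyclic $\cP$ as in \eqref{eq:order}. Lemma~\ref{lem:filtration} gives \ref{it:md1}. A full solution $\varrho$ has $\alpha(\varrho)\subseteq I_j$ and $\omega(\varrho)\subseteq I_i$ for some $i$ and $j$, and \eqref{eq:order} gives \ref{it:md2}. If both limit sets lie in $M(I_l)$, then $i=j=l$ by disjointness, so $\varrho$ lies in $M(I_l)$ by the definition of this set. This is \ref{it:md3}.
\end{proof}

The Morse inequalities follow by the classical count of ranks in a filtration.

\begin{thm}\label{thm:inequalities}
Let $\cP$ be acyclic, $n=\dim K$ and $m_p=\sum_{I\in\cP}\beta_p(M(I))$. Then
\[
\sum_{p=0}^n m_pt^p=\sum_{p=0}^n\beta_p(K)t^p+(1+t)Q(t),
\]
where the polynomial $Q$ has non-negative coefficients. Moreover, for $0\leq p\leq n$,
\[
\sum_{i=0}^p(-1)^{p-i}m_i\geq\sum_{i=0}^p(-1)^{p-i}\beta_i(K)\qquad\text{and}\qquad m_p\geq\beta_p(K),
\]
and $\sum_{i=0}^n(-1)^im_i$ is the Euler characteristic of $K$.
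\end{thm}

\begin{proof}
Take the filtration of Lemma~\ref{lem:filtration}, and let $q_{j,p}$ be the rank of the image of the connecting map $H_{p+1}(L_j,L_{j-1})\to H_p(L_{j-1})$. The exact sequence of this pair gives
\[
\beta_p(M(I_j))=\beta_p(L_j)-\beta_p(L_{j-1})+q_{j,p}+q_{j,p-1}.
\]
Summing over $j$, we get $m_p-\beta_p(K)=q_p+q_{p-1}$, where $q_p=\sum_jq_{j,p}\geq0$ and $q_{-1}=q_n=0$. This proves the equation, with $Q(t)=\sum_pq_pt^p$, and also $m_p\geq\beta_p(K)$. The other claims follow from
\[
\sum_{i=0}^p(-1)^{p-i}\bigl(m_i-\beta_i(K)\bigr)=q_p.\qedhere
\]
\end{proof}

\section{Conclusion and future work}

The extended Morse theorem, the Morse decomposition and the Morse inequalities all follow from Lemmas~\ref{lem:prune} and~\ref{lem:coface}. The proofs use no property of $\R^k$ other than its being partially ordered, so Theorem~\ref{thm:main} holds for functions with values in any poset.

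Lemma~\ref{lem:prune} does not require the vector field to be a gradient. A natural next step is to look for a similar deletion procedure for the multivector fields of \citet{Mrozek2017}, where removing a multivector need not be a collapse.

\end{document}
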